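\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\pa}{\partial}
\newcommand{\bpa}{\bar\partial}
\newcommand{\bt}{\bar t}
\newcommand{\bp}{\bar p}
\newcommand{\cL}{{\cal L}}
\newcommand{\KK}[1]{K\langle #1\rangle}
\newcommand{\remark}{\medskip\noindent{\bf Remark.}\quad}

\begin{document}

\begin{center}
{\large\bf Rigidity of the ``Dual'' Symmetry Structure of the KP Hierarchy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Aratyn, Nissimov and Pacheva constructed commuting ``ghost'' symmetries of the
KP hierarchy which form a second KP hierarchy. We prove a converse. Let
$\tau(t,\bt)$ be a KP tau-function in $t$ and in $\bt$ separately, with no
equation assumed to couple the two. Under an explicit nondegeneracy condition,
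either the $\bt$-flows are combinations of the isospectral flows, or they are
the ``ghost'' flows, up to the sign of $\bt$ and a factor $e^{B(t,\bt)}$ with
$B$ bilinear. In the second case all mixed equations of the two-component KP
and 2D Toda lattice hierarchies follow from the unmixed ones. Neither the
isospectral case, nor the sign, nor the factor can be omitted.
\end{abstract}

We begin with the facts about the Kadomtsev--Petviashvili (KP) hierarchy and its
``ghost'' flows that will be needed; see \cite{dickey} for the Sato formalism.
Let $R$ be the ring of complex formal power series in
$t=(t_1\equiv x,t_2,\ldots)$ and $\bt=(\bt_1,\bt_2,\ldots)$, and let $K$ be its
field of fractions. For formal parameters $a,b,c,d,z$ we put
$[a]=(a,a^2/2,\ldots)$ and denote shifts of the times by\footnote{A prime means
$\pa\equiv\pa/\pa x$, a dot means $\pa/\pa t_2$, and $\bpa\equiv\pa/\pa\bt_1$.
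The symbol $D$ is $\pa$ regarded as an operator. We write $\KK{a,c}$ for the
fraction field of $R[[a,c]]$, and likewise for other sets of parameters. The
shifts are automorphisms of these fields, and their elements can be expanded as
Laurent series in any of the parameters.}
\[
f^a=f(t-[a],\bt),\qquad f_c=f(t,\bt-[c]),\qquad f_{-c}=f(t,\bt+[c]).
\]
Let $\tau\in R$, $\tau(0)\ne0$, be a KP tau-function in $t$, and put $F=\ln\tau$.
Its dressing operator $W$, Lax operator $\cL=WDW^{-1}$ and Baker--Akhiezer (BA)
function $\psi$ obey
\begin{equation}
\psi(a)=W(e^\xi)=\frac{\tau^a}{\tau}e^\xi,\qquad \xi=\sum_k t_ka^{-k},\qquad
\cL(\psi)=a^{-1}\psi,\qquad \frac{\pa\cL}{\pa t_k}=[\cL^k_+,\cL].
\end{equation}
With $p(a)=\psi'/\psi=a^{-1}+(F^a-F)'$, we have the heat equation and the
differential Fay identity \cite{fay}:
\begin{equation}\label{fay}
\dot\psi=\psi''+2F''\psi,\qquad
p(a)-p(b)=\Bigl(\frac1a-\frac1b\Bigr)\frac{\tau\,\tau^{ab}}{\tau^a\tau^b}.
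\end{equation}
Three functions $\Phi,\Psi,S$ are an eigenfunction (EF), an adjoint eigenfunction
(adj-EF) and their squared eigenfunction potential $\pa^{-1}(\Phi\Psi)$
\cite{oevel} if and only if
\begin{equation}\label{ef}
\Phi^a=a(p-D)\Phi,\qquad \Psi\psi=(a\psi\Psi^a)',\qquad S^a-S=-a\,\Phi\Psi^a .
\end{equation}
Indeed, for BA functions these are Fay identities, and they extend to all
(adj-)EFs by the spectral representation \cite{ridge}. Conversely, their
expansion in $a$ expresses every $t_k$-derivative through $x$-derivatives.

Symmetries generated by operators $\Phi D^{-1}\Psi$ go back to
\cite{orlov,oevel}. The commuting family found by Aratyn, Nissimov and Pacheva
\cite{anp1} is generated by $\sum_{j=1}^s\Phi_{s-j+1}D^{-1}\Psi_j$, $s\ge1$.
Collect the (adj-)EFs and their potentials into series
$\Phi(c)=\sum\Phi_kc^{k-1}$, $\Psi(d)=\sum\Psi_jd^{j-1}$ and
$S(c,d)=\sum S_{kj}c^{k-1}d^{j-1}$. Put $G(c,d)=(c-d)^{-1}+S(c,d)$ and
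$\nabla(z)=\sum z^{s-1}\pa/\pa\bt_s$. The flows of \cite{anp1,anp2} then read
\begin{gather}
\nabla(z)W=\Phi(z)D^{-1}\Psi(z)\,W,\qquad \nabla(z)F=-S(z,z),\label{g1}\\
\nabla(z)\Phi(c)=G(c,z)\Phi(z)-\frac{\Phi(c)}{c-z},\qquad
\nabla(z)\Psi(d)=G(z,d)\Psi(z)-\frac{\Psi(d)}{z-d},\label{g2}\\
\nabla(z)G(c,d)=G(c,z)G(z,d)-\Bigl(\frac1{c-z}+\frac1{z-d}\Bigr)G(c,d).\label{g3}
\end{gather}
We call $\tau$ a {\em ghost solution} if there are $\Phi_k,\Psi_j,S_{kj}\in R$
satisfying \eqref{ef}--\eqref{g3}. We call it {\em separately KP} if it is a KP
tau-function in $\bt$ as well as in $t$.

Every ghost solution is separately KP. This is the double-KP structure of
\cite{anp1}, stated there for the Darboux--B\"acklund (DB) transform $\Phi_1\tau$
and in \cite{anp2,anp3} for $\tau$ itself. Ghost solutions are preserved by the
duality $t\leftrightarrow\bt$, and they are equivalent to solutions of the
two-component KP hierarchy \cite{anp2,anp3,ut}. They are also preserved by the
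total reflection $(t,\bt)\to(-t,-\bt)$, which exchanges $\Phi$ with $\Psi$ and
replaces $S(c,d)$ by $-S(d,c)$. More recent routes to the two-component
hierarchy use operators with two derivations \cite{ghw}, KP integrable
differentials on a curve \cite{abdks}, or direct linearization \cite{tak}. All
of these start from a structure that couples the two sets of times. Our aim is
to {\em derive} the coupling from the fact that $\tau$ is separately KP
(Proposition \ref{main}). We know of no earlier result of this kind.

\medskip
One hypothesis will be needed. Call a Laurent series $y$ over $K$
{\em nondegenerate} for a derivation $\delta$ if the twelve series
\begin{equation}\label{nd}
y^i(\delta y)^j,\qquad i+2j\le5,
\end{equation}
are linearly independent over $K$. We refer to $i+2j$ as the {\em weight}. The
condition says that some $12\times12$ minor is nonzero, and it can fail only if
$\delta y$ is algebraic of degree at most two over $K(y)$, or $y\in K$. It
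survives extension of the coefficient field and M\"obius transformations of $y$.

Put $\bp(c)=c^{-1}+\bpa(F_c-F)$. We call $\tau$ {\em nondegenerate} if $p$ is
nondegenerate for $\bpa$ and $\bp$ is nondegenerate for $\pa$, both for $\tau$
and for $\tau(-t,-\bt)$. This property and that of being separately KP are
preserved by $t\to-t$, by $\bt\to-\bt$, and by
\begin{equation}\label{gauge}
\tau\to e^{-B}\tau,\qquad B(t,\bt)=\sum_{k,s\ge1}B_{ks}t_k\bt_s,\quad
B_{ks}\in\mathbb C .
\end{equation}
The last map changes neither $p$ nor $\bp$. We shall see at the end that generic
ghost solutions are nondegenerate.

\medskip
From now on $\tau$ is nondegenerate and separately KP. Our first goal is to show
that a shift of $\bt$ acts on $\psi$ through a first-order operator. Consider
\begin{equation}
\omega(c,d)=\Bigl(\frac1c-\frac1d\Bigr)\tau_{cd}
=\frac{\tau_c\tau_d}{\tau}\bigl(\bp(c)-\bp(d)\bigr).
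\end{equation}
It is a tau-function in $t$, and the second equality is the Fay identity in
$\bt$. Let $U$ be the plane spanned over $\KK a$ by $\tau_c$ and $\tau_c\bp(c)$,
and let a tilde denote the replacement of $c$ by $d$. If $E,Eq$ is a basis of
$U$, then $q$ is a M\"obius transform of $\bp$ and
$\omega=\kappa E\tilde E(q-\tilde q)$ with $\kappa\in\KK a$. Put
\begin{gather*}
r=q^a,\qquad h=q-\tilde q,\qquad l=r-\tilde r,\qquad
\phi=\ln E+\tfrac12\ln\kappa,\\
\theta=\phi^a-\phi+\tfrac12\xi,\qquad \sigma=\theta',\qquad
m=\dot\theta-(\phi+\phi^a)''-\sigma^2 .
\end{gather*}
Then $\psi_{cd}=e^{\theta+\tilde\theta}\,l/h$, and the heat equation for it
becomes
\[
(\dot l-l'')h-l(\dot h+h'')+2l'h'-2(\sigma+\tilde\sigma)(l'h-lh')
+(m+\tilde m-2\sigma\tilde\sigma)\,lh=0 .
\]
Write $u\circ v=u\tilde v+v\tilde u$, and set $N_1=r'+\sigma r$,
$N_2=qN_1-rq'$. Multiplying out, we get
\begin{multline}\label{sym}
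1\circ(\cdots)+q\circ(r''-\dot r+2\sigma r'-mr)
+r\circ(q''+\dot q-2\sigma q'-mq)+qr\circ m\\
=2(q'-\sigma q)\circ N_1+2\sigma\circ N_2 ,
\end{multline}
where the factor paired with $1$ will not be needed. As $c$ and $d$ are
independent, \eqref{sym} is an identity in the symmetric algebra of the
$\KK a$-vector space $\KK{a,c}$.

The functions $1,q,r,qr$ are linearly independent. Otherwise $\bp^{\,a}$ would
be a M\"obius transform of $\bp$. Both are $c^{-1}+O(c)$, so they would be equal,
and $\bp'=0$. Let $V$ be the span of $1,q,r,qr$. Modulo $V$, eq.\eqref{sym} says
that
\begin{equation}\label{mat}
\det\begin{pmatrix}\sigma&N_1\\ \sigma q-q'&N_2\end{pmatrix}=0 .
\end{equation}
By unique factorization, a singular $2\times2$ matrix of linear forms has
linearly dependent rows or linearly dependent columns. Up to the factor $EE^a$,
our matrix represents the bilinear map
$(u,v)\mapsto uv'-u'v \pmod{UU^a}$ on $U\times U^a$, in the bases $E,Eq$ and
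$E^a,E^ar$. The substitution $t\to-t+[a]$ carries the pair $(U,U^a)$ of $\tau$ to
the pair $(U^a,U)$ of $\tau(-t,\bt)$. Replacing $t$ by $-t$ if necessary, we may
therefore assume that the columns are dependent. We then choose $E$ so that the
first column vanishes modulo $V$:
\begin{equation}
\sigma=P=\sum_{i,j=0}^1P_{ij}q^ir^j,\qquad
q'-\sigma q=Q=\sum_{i,j=0}^1Q_{ij}q^ir^j,\qquad P_{ij},Q_{ij}\in\KK a .
\end{equation}
Thus $q'=f\equiv qP+Q=\alpha(q)r+\beta(q)$, with polynomials $\alpha,\beta$ of
degree at most two. By nondegeneracy $\alpha\ne0$. On such polynomials the
subscripts $q,r$ will denote partial derivatives, and the subscript $x$ the
derivative of the coefficients.

Eq.\eqref{sym} now has the form
$1\circ Z_0+q\circ Z_1+r\circ Z_2+qr\circ Z_3=0$. By Cartan's lemma,
$(Z_0,\ldots,Z_3)$ is obtained from $(1,q,r,qr)$ by a skew-symmetric matrix.
Hence $Z_1+rZ_3$ is a polynomial in $r$ alone and $Z_2+qZ_3$ is a polynomial in
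$q$ alone, both of degree at most two. We denote such polynomials by $O_2$. The
function $m$ drops out of both combinations. Using $q''=\alpha r'+f_qf+f_x$ in
the second one, we find
\begin{align}
\dot r&=r''+2(P-qP_q-Q_q)\,r'+2r(P_qQ-Q_qP)+O_2(r),\label{req}\\
\dot q&=q''+2(P-rP_r-f_q)f+2\alpha rP-2f_x+O_2(q).\label{qeq}
\end{align}
The coefficients in \eqref{req} do not depend on $q$. Undoing the shift by $[a]$
turns it into a second equation for $q$:
\begin{equation}\label{burg}
\dot q=q''+2wq'+C(q),\qquad w=\lambda q+\nu,\qquad
\lambda^a=P_{01}-Q_{11},\quad \nu^a=P_{00}-Q_{10}.
\end{equation}
Here $C$ has degree at most three, and at most two if $P_{11}=Q_{11}=0$.

We claim that the basis can be chosen independent of $a$. Write
$E=\tau_c\,\ell(\bp)$ with $\ell(y)=\ell_1y+\ell_0$. In terms of $\bp$,
eq.\eqref{burg} reads $\ell(\bp)(\dot{\bp}-\bp'')=\Pi(\bp,\bp')$, where $\Pi$ has
weight at most four and contains $\bp'^{\,2}$ with coefficient $-2\ell_1$. This
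is a linear dependence among series with coefficients in $K$. So there is also a
nontrivial relation $\ell^*(\bp)(\dot{\bp}-\bp'')=\Pi^*$ over $K$, with $\ell^*$
linear and $\Pi^*$ of weight at most four. Nondegeneracy gives $\ell^*\ne0$ and
the polynomial identity $\ell^*\Pi=\ell\,\Pi^*$. Its coefficient of
$\bp'^{\,2}$ shows that $\ell$ is proportional to a polynomial over $K$. We may
thus take $E/\tau_c$ and $Eq/\tau_c$ to be linear in $\bp$ over $K$. The
coefficients in \eqref{burg} are unique by nondegeneracy, so then
$\lambda,\nu\in K$.

Now subtract \eqref{burg} from \eqref{qeq}. After multiplication by $\alpha$ and
the substitution $\alpha r=q'-\beta$, the difference is a relation of weight at
most five between $q$ and $q'$. Hence the difference vanishes identically as a
polynomial in $q,r$. Its coefficient of $r^2$ is $-2\alpha(P_{11}q+Q_{11})$, so
$P_{11}=Q_{11}=0$ and
\[
\alpha=\lambda^aq+Q_{01},\qquad \beta=P_{10}q^2+(P_{00}+Q_{10})q+Q_{00}.
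\]
The coefficients of $r^1$ and of $q^3r^0$ give
\begin{equation}\label{coef}
\alpha_x+\lambda^a\beta=(\nu^a-w)\alpha,\qquad P_{10}(P_{10}+\lambda)=0 .
\end{equation}
It follows that $P_{10}=-\lambda$: use the $q^2$ term of the first equation if
$\lambda\ne0$, and the second equation if $\lambda=0$. With
$\sigma_0=Q_{10}+\nu$ we obtain
\begin{equation}\label{sig}
\sigma=w^a-w+\sigma_0,\qquad
\frac{\alpha'}{\alpha}=\frac{\alpha_x+\lambda^aq'}{\alpha}=w^a-w .
\end{equation}
Moreover $\alpha l=h'-f(q,\tilde r)+f(\tilde q,\tilde r)$, so that
\[
\frac{\alpha l}{h}=\frac{h'}{h}-\lambda^a\tilde r+\lambda(q+\tilde q)-P_{00}-Q_{10}
=\frac{h'}{h}+w-(\tilde\sigma+\sigma_0).
\]
By \eqref{sig}, $\tilde\sigma+\sigma_0$ is the logarithmic derivative of
$e^{\theta+\tilde\theta}/\alpha$, and the shift by $[a]$ changes $h'/h+w$ by
$(\ln(\alpha l/h))'$. We have proved:

\begin{lemma}\label{l1}
After replacing $t$ by $-t$ if necessary, the functions $g=g(c,d)=h'/h+w$ and
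$\chi=e^{\theta+\tilde\theta}/\alpha$ satisfy
\begin{equation}\label{db}
\psi_{cd}=(g-D)\chi,\qquad g^a=g+\bigl(\ln(g-\pi)\bigr)',\qquad
\pi\equiv\chi'/\chi .
\end{equation}
Here $g$ does not depend on $a$, $\pi$ does not depend on $c$, and
$\gamma\equiv\pa_c\ln\chi$ does not depend on $d$.
\end{lemma}

Our next goal is to show that $\gamma$ does not depend on the times. By
\eqref{db} we have $p_{cd}(b)-\pi(b)=g^b-g=(\ln(g-\pi(b)))'$. This is the usual
permutability of two DB transformations,
\[
\bigl(p_{cd}(b)-D\bigr)(g-D)=(g^b-D)\bigl(\pi(b)-D\bigr).
\]
Apply the first eq.\eqref{ef}, with parameter $b$, to the EF $\psi_{cd}(a)$. The
operator $g^b-D$ is injective on Laurent series in $a$ times $e^\xi$, so it can
be cancelled:
\begin{equation}\label{chifay}
\chi(a)^b=b\bigl(\pi(b)-\pi(a)\bigr)\chi(a).
\end{equation}
The factor on the right does not depend on $c$. Hence $\gamma^b=\gamma$, which
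means that $\gamma$ does not depend on $t$.

For the $\bt$-dependence we use a uniqueness property. Consider {\em any}
representation $\psi_c=(g-D)\chi$ in which $g$ is independent of $a$ and
$\pi=\chi'/\chi$ is independent of $c$; both may contain further parameters. Put
$\rho=\pa_cg$, $Y=\rho/(g-\pi)$ and $X=\pa_cp_c$. Then
\[
\pa_c\ln\psi_c=\pa_c\ln\chi+Y,\qquad X=Y' .
\]
At $c=0$ the pair $(p_c,X)$ becomes $(p,-\bpa p)$. So it satisfies no relation of
weight at most five, and in particular $\rho\ne0$. From
$p_c=\pi+(\ln(g-\pi))'$ we get $Y'=(v-p_c)Y-\rho$, where $v=g+\rho'/\rho$. Thus
$Y=(X+\rho)/(v-p_c)$. Substituting this into $\pa_cY=Y\pa_c\ln\rho-Y^2$ gives
\begin{equation}\label{uniq}
(p_c-v)\bigl(\pa_cX-X\pa_c\ln\rho\bigr)=(X+\rho)(2X+\rho-\pa_cv).
\end{equation}
Given two representations, eliminate $\pa_cX$ between their equations
\eqref{uniq}. The result has weight at most five, so it vanishes identically.
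The coefficient of $X^2$ shows that the two functions $v$ agree, and the
coefficient of $X$ then shows that the two functions $\rho$ agree. Hence $Y$ and
$\pa_c\ln\chi$ are the same for both.

Shifting \eqref{db} by $\bt\to\bt+[d]$ yields such a representation, with
$\pa_c\ln\chi$ equal to $\gamma_{-d}$. The same holds with $z$ in place of $d$.
So $\gamma_{-d}=\gamma_{-z}$, and we conclude:

\begin{lemma}\label{l2}
The function $\gamma$ depends only on $a$ and $c$. It equals $\pa_c\ln\chi$ for
every representation $\psi_c=(g-D)\chi$ of the above kind.
\end{lemma}

Expand $g(c,d)$ as a Laurent series in $c$ over $\KK d$. The term $h'/h$ is
regular and $q$ has at most a simple pole, so $g$ has at most a simple pole.
Suppose first that the pole is present. Then
$\chi=\sum_{n\ge0}(g^{-1}D)^ng^{-1}\psi_{cd}$ converges as a series in $c$, and
\[
-\bigl(\nabla(c)\psi\bigr)_{cd}=\pa_c\psi_{cd}
=\Bigl(\gamma+\pa_cg\sum_{n\ge0}(g^{-1}D)^ng^{-1}\Bigr)\psi_{cd}.
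\]
The $n$-th term is a differential operator of order $n$ with coefficients
$O(c^{n-1})$. Undo the two shifts and take the coefficient of $c^{s-1}$. By Lemma
\ref{l2} and $a\psi=\cL^{-1}(\psi)$, we find
\[
\frac{\pa W}{\pa\bt_s}W^{-1}={\cal D}_s+\gamma_s(\cL^{-1}),
\]
where ${\cal D}_s$ is a differential operator of order at most $s$ and $\gamma_s$
is a Laurent series with constant coefficients. The left side has negative
order. So it equals $\gamma_s(\cL^{-1})_-$, and $\gamma_s$ has a pole of order at
most $s$. Taking the commutator with $\cL$, we arrive at:

\begin{proposition}\label{p1}
If $g$ has a pole at $c=0$, there are constants $A_{sk}$ such that
\begin{equation}\label{iso}
\frac{\pa\cL}{\pa\bt_s}=\sum_{k=1}^sA_{sk}\frac{\pa\cL}{\pa t_k},\qquad s\ge1 .
\end{equation}
\end{proposition}

We turn to the case where $g$ is regular at $c=0$, and construct the ``ghost''
(adj-)EFs. Solving \eqref{db} in powers of $a$ gives
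\begin{equation}\label{exp}
\chi=-a(1+a\chi_1+\cdots)e^\xi,\qquad g=F_{cd}'+\chi_1,
\end{equation}
with all coefficients regular in $c$. By Lemma \ref{l2},
$\gamma\in a\,\mathbb C[[a,c]]$. Hence $\gamma=\pa_cB([a],[c])$ for a unique
bilinear form $B$. Perform the transformation \eqref{gauge} with this $B$. It
leaves $q,\alpha,g,\pi$ unchanged, and multiplies $\psi_{cd}$ and $\chi$ by
$\exp B([a],\bt-[c]-[d])$. So Lemma \ref{l1} remains valid, and now $\chi$ does
not depend on $c$. By \eqref{db} and \eqref{exp},
\begin{equation}\label{lin}
\psi_c-\psi_z=(F_c-F_z)'\,\hat\chi,\qquad \hat\chi\equiv\chi_{-d},
\end{equation}
which shows that $\hat\chi$ does not depend on $d$ either.

Define
\begin{equation}
G(c,d)=\frac{\tau_{c,-d}}{(c-d)\,\tau}=\frac1{c-d}+S(c,d),\qquad S\in R[[c,d]] .
\end{equation}
The second eq.\eqref{g1} holds by definition. Eq.\eqref{g3} is a confluent Fay
identity in $\bt$, so it holds as well. Also $G'\ne0$, because $\bp'\ne0$.

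The key point is that $G'$ has rank one. Put $\varepsilon(c)=cE(c)\in K[[c]]$
and $h(c,d)=q(c)-q(d)$. From $\omega=\kappa E\tilde Eh$ we have
\[
G(c,d)_{dz}=\frac{\tau_{cz}}{(c-d)\tau_{dz}}
=\frac{d-z}{(c-d)(c-z)}\,\frac{\varepsilon(c)h(c,z)}{\varepsilon(d)h(d,z)} .
\]
By \eqref{exp}, the logarithmic $x$-derivative of this function is
$g(c,z)-g(d,z)=\Delta/\bigl(h(c,z)h(d,z)\bigr)$, where
\[
\Delta=h'(c,z)h(d,z)-h'(d,z)h(c,z)+\lambda\,h(c,d)h(c,z)h(d,z)
\]
is antisymmetric in $c,d,z$. Therefore
\begin{equation}\label{rank}
\varepsilon(d)\,G'(c,d)_{dz}
=\frac{(d-z)\,\varepsilon(c)\,\Delta}{(c-d)(c-z)\,h(d,z)^2}
=\varepsilon(z)\,G'(c,z)_{dz},
\end{equation}
since the middle expression is symmetric in $d,z$. Setting $z=0$ shows that
$\varepsilon(0)\ne0$. We rescale $E$ so that $\varepsilon(0)=1$, and obtain
\begin{equation}\label{rank1}
G'(c,d)=G'(c,0)/\varepsilon(d)_{-d}.
\end{equation}

To normalize the two factors, put $n(a)=-a^{-1}e^{-\xi}\hat\chi=1+O(a)$. Then
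\begin{equation}\label{coc}
n(a)^b\,n(b)=n(b)^a\,n(a),\qquad
n(a)_d\,\varepsilon(d)=\varepsilon(d)^a\,n(a),\qquad
\varepsilon(d)_z\,\varepsilon(z)=\varepsilon(z)_d\,\varepsilon(d).
\end{equation}
The first relation follows from \eqref{chifay} and $(e^\xi)^b=(1-b/a)e^\xi$. The
second holds because $\hat\chi_d=e^{\theta+\tilde\theta}/\alpha$ depends on $d$
only through the factor $\varepsilon(d)^a/\varepsilon(d)$. The third follows on
inserting \eqref{rank1} into \eqref{rank}.

The standard existence proof for tau-functions \cite{dickey} now applies. Let
$\eta$ be the one-form whose $t$- and $\bt$-components have the generating series
$-(\pa_a+\sum a^{k-1}\pa/\pa t_k)\ln n(a)$ and
$-(\pa_d+\nabla(d))\ln\varepsilon(d)$. By \eqref{coc} it is closed. Adjoin to $K$
an element $\hat\tau$ with ${\rm d}\ln\hat\tau=\eta$. It satisfies
$\hat\tau^a=n(a)\hat\tau$ and $\hat\tau_d=\varepsilon(d)\hat\tau$. Set
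\begin{equation}\label{def}
\Psi(d)=\frac{\hat\tau_{-d}}{\tau},\qquad \Phi(c)=\frac{\tau}{\hat\tau}\,G'(c,0).
\end{equation}
Then $G'(c,d)=\Phi(c)\Psi(d)$ and $\hat\chi_{-d}=-a\psi\Psi(d)^a/\Psi(d)$.

We verify \eqref{ef} for $\Phi=\Phi(c)$, $\Psi=\Psi(d)$ and $S=S(c,d)$. By
\eqref{db} and \eqref{exp}, $\psi_d=\bigl((\ln(\tau_d/\hat\tau))'-D\bigr)\hat\chi$.
After the shift $\bt\to\bt+[d]$ this reads $\Psi\psi=(a\psi\Psi^a)'$. The same
shift of \eqref{lin} with $z=d$, together with $\psi_{c,-d}=\psi\,G^a/G$, gives
$S^a-S=-a\Phi\Psi^a$. Differentiating this relation in $x$ and using the previous
one gives $\Phi^a=a(p-D)\Phi$.

The last two relations in \eqref{ef} also say that
$G\,(\psi-\psi_{c,-d})=\Phi D^{-1}(\Psi\psi)$, that is,
\begin{equation}\label{op}
\Phi(c)D^{-1}\Psi(d)=G(c,d)\bigl(1-W_{c,-d}W^{-1}\bigr).
\end{equation}
At $c=d$ this is the first eq.\eqref{g1}. To get \eqref{g2}, denote the
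differences of the two sides of these equations by $\delta\Phi(c)$ and
$\delta\Psi(d)$. The $x$-derivative of \eqref{g3} is
$\delta\Phi(c)\Psi(d)+\Phi(c)\delta\Psi(d)=0$. Hence $\delta\Psi=\mu\Psi$ and
$\delta\Phi=-\mu\Phi$, with $\mu$ independent of $c$ and $d$. At $d=z$ we have
$\delta\Psi=\tau^{-1}(\nabla(z)-\pa_z)\hat\tau_{-z}=0$, so $\mu=0$.

It remains to make $\Phi_k$ and $\Psi_j$ power series. The right side of
\eqref{op} has coefficients in $R[[c,d]]$, so all products
$\pa^i\Phi_k\,\pa^n\Psi_j$ lie in $R$. By \eqref{ef} and \eqref{g2}, the same is
true for products of arbitrary partial derivatives. Since $G'\ne0$, Leibniz's
rule shows that one such product $\Phi_*\Psi_*$ is nonzero at the origin, and so
is a unit of $R$. Consequently $\Phi_k/\Phi_*$, $\Psi_j\Phi_*$ and the
coefficients of ${\rm d}\ln\Phi_*$ lie in $R$. Choose a unit $u\in R$ with
${\rm d}\ln u={\rm d}\ln\Phi_*$. Multiplying $\Phi$ by the constant $u/\Phi_*$ and
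$\Psi$ by its inverse preserves all equations and puts $\Phi_k,\Psi_j$ in $R$.
This proves:

\begin{proposition}\label{p2}
If $g$ is regular at $c=0$, then $e^{-B}\tau$ is a ghost solution, where $B$ is
given by $\pa_cB([a],[c])=\gamma$.
\end{proposition}

No other $B$ has this property. Indeed, any ghost solution satisfies
$\tau_c=\tau\,(1+cS(c,0))$ \cite[eq.(31)]{anp2}. If it is nondegenerate, then
$\Phi_1\Psi_1\neq0$, and \eqref{ef} gives
\begin{equation}\label{rep}
\psi_c=\bigl((F_c-F)'-\Psi_1'/\Psi_1-D\bigr)\bigl(-a\psi\Psi_1^a/\Psi_1\bigr).
\end{equation}
In this representation $\pa_c\ln\chi=0$. But $\pa_c\ln\chi$ is unique by Lemma
\ref{l2}, and \eqref{gauge} changes it by $-\pa_cB([a],[c])$.

Finally, we account for the reflection $t\to-t$ in Lemma \ref{l1}. It replaces
$\cL$ by its adjoint in the reflected variables, so it preserves the form of
\eqref{iso}. In Proposition \ref{p2} it can be traded for $\bt\to-\bt$ by a total
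reflection. Together, these steps give our main result.

\begin{proposition}\label{main}
Let $\tau(t,\bt)$, $\tau(0)\ne0$, be a KP tau-function in $t$ and in $\bt$
separately, and let it be nondegenerate. Then at least one of the following
holds.
\begin{itemize}
\item[(i)] The $\bt$-flows of $\cL$ are constant linear combinations \eqref{iso}
of its isospectral flows.
\item[(ii)] For some choice of sign there is a bilinear form $B$ such that
$e^{-B(t,\bt)}\tau(t,\pm\bt)$ is a ghost solution. For that sign $B$ is unique.
\end{itemize}
\end{proposition}

Combining this with the results of \cite{anp1,anp2} recalled above turns the
construction of \cite{anp1} into a characterization.

\begin{corollary}
Let $\tau$ be a nondegenerate KP tau-function in $t$ which does not satisfy
\eqref{iso}. Then $\tau$ is a KP tau-function in $\bt$ if and only if, up to
\eqref{gauge} and the sign of $\bt$, it is a tau-function of the two-component KP
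hierarchy. In that case the duality and the 2D Toda lattice orbit of \cite{anp1}
exist automatically.
\end{corollary}

We now check that the hypothesis holds generically and that Proposition
\ref{main} is sharp. Since the flows commute, a ghost solution with $\tau(0)=1$
is determined by free initial data: the series $W,\Phi_k,\Psi_j$ in $x$ and the
constants $S_{kj}(0)$. Its Taylor coefficients are polynomials over $\mathbb Q$
in the coefficients of these data. Call it {\em generic} if the latter are
algebraically independent. A minor that is nonzero for one ghost solution is then
nonzero for a generic one.

Put $\zeta_j=D^{-1}(\Psi_j\psi)/\psi$. By \eqref{g1},
\begin{equation}\label{zeta}
\zeta_j'=\Psi_j-p\,\zeta_j,\qquad \bpa p=(\Phi_1\zeta_1)',\qquad
\frac{\pa p}{\pa\bt_2}=(\Phi_2\zeta_1+\Phi_1\zeta_2)' .
\end{equation}
Take the initial data $\Phi_1=\Psi_1=1$, $\Psi_2=x$. Then $y=D^{-2}\psi$ is
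initially an arbitrary series $a^2(1+O(a))e^{x/a}$, and at the origin
\[
\zeta_1=y'/y'',\qquad \zeta_2=-y/y'',\qquad p=y'''/y'',\qquad p'=y''''/y''-p^2 .
\]
For suitable $W$ these four series in $a$ are algebraically independent. By
\eqref{zeta}, for a generic ghost solution the series $p$, $p'$, $\bpa p$,
$\pa p/\pa\bt_2$ are therefore algebraically independent over $K$. This gives one
of the four nondegeneracy conditions. Duality and total reflection give the other
three. It also shows that (i) fails, so by the uniqueness of $B$ the factor
\eqref{gauge} cannot be omitted.

\remark The sign cannot be omitted. For a nondegenerate ghost solution,
\eqref{rep} and \eqref{uniq} at $c=0$ give
$(\bpa^2-\pa/\pa\bt_2)p\in K(p,\bpa p)$. If both signs were admissible, we would
also have $(\bpa^2+\pa/\pa\bt_2)p\in K(p,\bpa p)$. Then
$\pa p/\pa\bt_2\in K(p,\bpa p)$, which is false for a generic ghost solution.

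\remark Case (i) cannot be omitted. For a generic KP tau-function $\tau_0$ the
series $p,p',p''$ are algebraically independent, and the same holds for
$\tau_0(-t)$. So $\tau_0(t+\bt)$ is nondegenerate and separately KP, with
$\bpa p=p'$. By \eqref{zeta}, case (ii) implies $(\bpa p)'\in K(p,p',\bpa p)$.
Here this would mean $p''\in K(p,p')$, which is false.

\medskip
We have shown that, in the nondegenerate case, the ``ghost'' flows of \cite{anp1}
are the only non-isospectral way for a second KP hierarchy to share a
tau-function with a given one, up to a sign and a bilinear exponent. The
following questions are not settled here: (a) the degenerate case, where one of
the four families \eqref{nd} is linearly dependent, and which contains for
instance products $\tau_1(t)\tau_2(\bt)$ and one-soliton solutions; (b) three or
more sets of times, where one would like a converse to \cite{anp3}; (c) the
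analogous statements for the BKP and supersymmetric KP hierarchies.

\end{document}
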